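\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\zeros}{\mathrm{zeros}}
\newcommand{\GA}{\mathsf{GA}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bone}{\boldsymbol{1}}

\title{Simulating Branching Programs with Subsequences\\
\Large Or: One Pair of Strings for Edit Distance and LCS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Hansen, Vassilevska Williams and Williams (STOC'16) reduced SAT on nondeterministic branching programs with $n$ variables, length $T$ and width $W$ to Edit Distance and LCS on binary strings of length $2^{n/2}\cdot T^{O(\log W)}$. Their reduction extends to every similarity measure that has alignment gadgets and coordinate values.

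We give short, self-contained proofs of both statements. For Edit Distance and LCS, the program is evaluated by the plain subsequence relation, and a single counting argument then handles both problems on the same pair of binary strings. Alignment gadgets are not used. For general measures, each level of the recursion is two applications of the alignment gadget, with no index gadgets. Both reductions also improve on the original length bound.
\end{abstract}

\section{Introduction}

The edit distance $\ED(x,y)$ is the least number of insertions, deletions and substitutions that turn the string $x$ into the string $y$, and $\LCS(x,y)$ is the length of a longest common subsequence. Dynamic programming computes both in quadratic time. Backurs and Indyk~\cite{BI15} showed that a truly subquadratic algorithm for Edit Distance would speed up CNF-SAT. The same was then shown for LCS~\cite{ABV15,BK15}, and for both problems on binary strings~\cite{BK15}.

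Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16} replaced CNFs by nondeterministic branching programs. As a result, even shaving all polylogarithmic factors from the quadratic running time would prove new circuit lower bounds. Their proof has two layers. The lower one consists of the \emph{alignment gadgets} of Bringmann and K\"unnemann~\cite{BK15}, whose analysis for binary Edit Distance is itself a substantial argument. The upper one builds several interlocking recursive families of gadgets from them.

\paragraph{Our results.}
We reprove the main theorem of~\cite{AHVW16} in both its concrete and its general form. Throughout, $P$ is a nondeterministic branching program with $n$ variables, length $T\ge3$ and width $W\ge2$. We take $n$ to be even and write $t=\lceil\log_2T\rceil$.

\begin{theorem}\label{thm:binary}
Let $N=640\cdot2^{n/2}(15W)^t=2^{n/2}\cdot T^{O(\log W)}$. From $P$ one can compute in $O(N)$ time binary strings $x,y$ of length at most $N$ and an integer $\theta$ such that
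\[
P\text{ is satisfiable}\iff\LCS(x,y)>\theta\iff\ED(x,y)<|y|-\theta .
\]
\end{theorem}

\begin{theorem}\label{thm:general}
Let $\delta$ be a similarity measure with coordinate values and an alignment gadget of size $f(r)=cr$, for a constant $c\ge1$. Satisfiability of $P$ reduces in $O(N)$ time to one evaluation of $\delta$ on sequences of length at most
\[
N=O\bigl(c^2\cdot2^{n/2}(8c^2W^2)^t\bigr)=2^{n/2}\cdot T^{O(\log W)} .
\]
\end{theorem}

The bound proved in~\cite{AHVW16}, with $T$ likewise rounded to a power of two, is $O(c^2\log W\cdot2^{n/2}(12c^3W^2)^t)$. So the growth per level of recursion drops from $12c^3W^2$ to $8c^2W^2$ in general, and to $15W$ for Edit Distance and LCS. The circuit lower bound corollaries of~\cite{AHVW16} use the reduction as a black box and follow as before.

\paragraph{Technical remarks.}
Earlier reductions to Edit Distance and LCS encode the value of each gate as a score. At every gate they must then bound the score of every alignment, including those that cheat. Our recursion for Theorem~\ref{thm:binary} has no scores: a gate is true when one string is a subsequence of the other. This is checked by following an embedding from left to right, and it makes no difference whether the target problem is Edit Distance or LCS. Scores appear only once, in the final search over pairs of half-assignments. There a satisfying pair gives an alignment that deletes nothing from $x$, so that the LCS analysis settles Edit Distance too.

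The main complication in the general reduction of~\cite{AHVW16} is that both sequences choose a midpoint of the computation path, and \emph{index gadgets} must force the two choices to agree. In our proof of Theorem~\ref{thm:general} only one sequence chooses, and it masks the other midpoints with wildcards. The wildcard needs no construction of its own, since it is the encoding of the complete layered graph. The normalizing sequence, which needs a further recursion in~\cite{AHVW16}, is also just the encoding of a graph.

\paragraph{Previous work.}
We keep the outline of~\cite{AHVW16}: split the variables in half~\cite{W05}, follow Savitch's recursion~\cite{Sav70}, normalize the cost of rejected pairs~\cite{BI15}, and slide one list of gadgets along copies of the other~\cite{BI15,ABV15,BK15}. In Lemma~\ref{lem:search}, the guards of ones, the separators and padding of zeros, and the piece-by-piece upper bound are adapted from the LCS gadget of~\cite{BK15}. That paper needs a longer analysis for Edit Distance. The last step of Section~\ref{sec:general} is taken from it as well.

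Abboud and Bringmann~\cite{AB18} reduced Formula-SAT to LCS with nearly linear dependence on the formula size over large alphabets, an efficiency we do not aim for. They also gave a very simple version whose alphabet grows with the formula. Bhattacharya, Dey, Goldenberg and Kouck\'y~\cite{BDGK24} gave score-based AND and OR gadgets for binary LCS. They also passed from LCS to Edit Distance by trading deletions for substitutions, using an extra letter. Our handling of Edit Distance is in the same spirit but stays binary.

Gibney, Hoppenworth and Thankachan~\cite{GHT20} implemented OR gates for pattern matching in graphs by covering the unused branch with a universal gadget. Both of our OR constructions use this idea. Lohrey~\cite{Loh26} recently showed that the binary subsequence relation is $\mathsf{NC}^1$-hard, in a paper that simulates monotone maps by greedy embeddings. So it is known that this relation can evaluate formulas. We need a two-party form of this fact, in which each string sees only half of the input, and we prove it directly. None of the results above is assumed in our proofs.

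\paragraph{Organization of the paper.}
Section~\ref{sec:bp} restates satisfiability as a question about unions of graphs. Section~\ref{sec:binary} proves Theorem~\ref{thm:binary}. Sections~\ref{sec:ga} and~\ref{sec:general} prove Theorem~\ref{thm:general} and do not depend on Section~\ref{sec:binary}.

\section{Branching Programs and Reachability}\label{sec:bp}

The program $P$ has $T$ layers of $W$ nodes, with a start node in the first layer and an accept node in the last. Every layer but the last queries a variable, and its nodes have outgoing edges to the next layer, each labelled $0$ or $1$. An assignment \emph{activates} the edges whose label equals the value of the queried variable. It is \emph{accepted} if the active edges contain a path from the start node to the accept node, and $P$ is \emph{satisfiable} if it accepts some assignment. We extend $P$ to $2^t+1>T$ layers by prepending steps that query the first variable and proceed on either value.

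A \emph{$k$-graph} has $2^k+1$ layers, and its edges go from one layer to the next. The first layer is a single \emph{source}, the last is a single \emph{sink}, and the others are copies of $[W]=\{1,\dots,W\}$. Let $d(G)$ be the least number of such edges that must be added to $G$ for the source to reach the sink. For $k\ge1$ and $z\in[W]$, let $G_z^-$ be the $(k-1)$-graph between the source and node $z$ of the middle layer, and let $G_z^+$ be the one between that node and the sink. Every source-sink path crosses the middle layer, so any two $k$-graphs $G,H$ satisfy
\begin{equation}\label{eq:savitch}
d(G\cup H)=\min_{z\in[W]}\Bigl(d(G_z^-\cup H_z^-)+d(G_z^+\cup H_z^+)\Bigr).
\end{equation}

Let $a$ and $b$ range over the $M=2^{n/2}$ assignments to the first and to the second half of the variables. Let $G^a$ and $H^b$ be the $t$-graphs of the edges that they activate, with the start node as source and the accept node as sink. Then
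\[
P\text{ accepts }(a,b)\iff d(G^a\cup H^b)=0 .
\]

\section{A Direct Reduction to Edit Distance and LCS}\label{sec:binary}

All strings in this section are binary. We write $u\sub v$ if $u$ is a subsequence of $v$, and $\zeros(v)$ for the number of zeros in $v$. Substrings are contiguous.

\subsection{Evaluating the program}

\begin{lemma}[AND and OR]\label{lem:gates}
Let $u_1,\dots,u_r,v_1,\dots,v_r$ be shorter than $K$, and let each $u_i$ begin and end with $0$. Put $\#=1^K$ and $U=(01)^{K-1}$. Then
\begin{align*}
u_1\,\#\,u_2&\sub v_1\,\#\,v_2&&\iff u_1\sub v_1\text{ and }u_2\sub v_2,\tag{AND}\\
u_1\,\#\,u_2\,\#\cdots\#\,u_r&\sub v_1\,\#U\#\,v_2\,\#U\#\cdots\#U\#\,v_r&&\iff u_i\sub v_i\text{ for some }i.\tag{OR}
\end{align*}
The strings in \textup{(AND)} are shorter than $3K$, and those in \textup{(OR)} are shorter than $5rK$.
\end{lemma}

\begin{proof}
The length bounds and the direction $\Leftarrow$ of (AND) are immediate. Conversely, in any embedding the run $\#$ is too long to lie inside $v_2$, so $u_1$ lies inside $v_1\#$. Since $u_1$ ends with $0$, it lies inside $v_1$. Symmetrically, $u_2\sub v_2$.

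For (OR), note that every string shorter than $K$ is a subsequence of $U$, but $\#$ is not. Suppose that $u_i\sub v_i$. For $j<i$, embed $u_j\#$ in the $U\#$ just before $v_{j+1}$. For $j>i$, embed $\#u_j$ in the $\#U$ just after $v_{j-1}$. Together these embed the whole string.

Conversely, suppose that there is an embedding although $u_j\not\sub v_j$ for all $j$. We claim that each $u_j$ begins in $v_j$ or later. This is clear for $j=1$. If it holds for some $j<r$, then $u_j$, which does not fit in $v_j$ and ends with $0$, ends beyond $v_j\#$. The next $\#$ does not fit in $U$, so it ends beyond $v_j\#U$. Hence $u_{j+1}$, which begins with $0$, begins beyond $v_j\#U\#$. This proves the claim, and the case $j=r$ gives the contradiction $u_r\sub v_r$.
\end{proof}

\begin{lemma}[Reachability strings]\label{lem:reach}
There are strings $u(G)$ and $v(H)$ shorter than $K_k=4(15W)^k$, defined for all $k$-graphs $G$ and $H$, such that
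\[
u(G)\sub v(H)\iff d(G\cup H)=0 .
\]
Moreover, $u(G)$ begins and ends with $0$, and $\zeros(v(H))$ depends only on $k$.
\end{lemma}

\begin{proof}
A $0$-graph has one possible edge. Let $u(G)=0$ if $G$ has it and $u(G)=010$ otherwise. Let $v(H)=010$ if $H$ has it and $v(H)=001$ otherwise. Then $u(G)\sub v(H)$ fails exactly when both graphs lack the edge.

For $k\ge1$ and each $z\in[W]$, combine the pairs $(u(G_z^-),v(H_z^-))$ and $(u(G_z^+),v(H_z^+))$ by (AND) with $K=K_{k-1}$. Combine the $W$ resulting pairs by (OR) with $K=3K_{k-1}$, and call the result $(u(G),v(H))$. The equivalence follows from~\eqref{eq:savitch}, and the other properties are inherited from level $k-1$.
\end{proof}

\subsection{Searching over all pairs}

\begin{lemma}\label{lem:search}
Let $u_1,\dots,u_M,v_1,\dots,v_M$ be shorter than $K$, and let each $v_j$ have exactly $s$ zeros. Suppose that for all $i,j$, flipping at most one bit of $u_i$ makes it a subsequence of $v_j$. Put $A_i=1^Ku_i1^K$ and $B_j=1^Kv_j1^K$, and define
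\begin{align*}
y&=RRRR,\quad\text{where }R=B_1\,0^K\,B_2\,0^K\cdots B_M\,0^K,\\
x&=0^{|R|}\;A_1\,0^K\,A_2\,0^K\cdots A_M\,0^K\;0^{|R|},\\
\theta&=\zeros(y)+\textstyle\sum_{i=1}^M\bigl(|A_i|-s-1\bigr).
\end{align*}
If $u_i\sub v_j$ for some $i,j$, then $\LCS(x,y)>\theta$ and $\ED(x,y)<|y|-\theta$. Otherwise $\LCS(x,y)\le\theta$ and $\ED(x,y)\ge|y|-\theta$. Both $x$ and $y$ have length at most $16MK$.
\end{lemma}

\begin{proof}
The length bound is immediate. We call the displayed runs $0^K$ \emph{separators}.

\medskip\noindent\emph{Some pair embeds.}
Let $u_i\sub v_j$. Split $R=pq$ between two of its blocks $B_h0^K$, allowing $p$ to be empty, so that $B_j0^K$ is the $i$-th block of $qp$. Then $y=(Rp)(qp)(qR)$. We map \emph{all} positions of $x$ increasingly to positions of $y$ and count the \emph{matches}, meaning the positions mapped to an equal bit.

At most half of the bits of $R$ are zeros. Hence each of $Rp$ and $qR$ has length at least $|R|$ and has at most $|R|$ zeros. We can therefore map the two paddings $0^{|R|}$ into $Rp$ and $qR$ so that they cover every zero there. Map the separators of $x$ onto those of $qp$. So far all but $Ms$ zeros of $y$ are matched. Finally, map each $A_h$ into the $h$-th of the $B$'s in $qp$, with at most one mismatch, and with none for $h=i$. The number of matches is at least
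\[
\zeros(y)-Ms+\textstyle\sum_h|A_h|-(M-1)=\theta+1 .
\]
Thus $\LCS(x,y)>\theta$. Also, $x$ turns into $y$ with one insertion or substitution for each unmatched position of $y$, so $\ED(x,y)<|y|-\theta$.

\medskip\noindent\emph{No pair embeds.}
We first show that every $A_i$ and every substring $w$ of $y$ satisfy
\begin{equation}\label{eq:block}
\LCS(A_i,w)\le\zeros(w)+|A_i|-s-1 .
\end{equation}
Suppose instead that $\LCS(A_i,w)\ge\zeros(w)+|A_i|-s$. Since $\LCS(A_i,w)\le|A_i|$, the string $w$ has at most $s<K$ zeros. So it contains no whole separator, and all its ones come from a single occurrence of some $B_j$. Since $\LCS(A_i,w)\le|w|$, it has at least $|A_i|-s\ge2K-s$ ones. This is more than $v_j$ and one run $1^K$ have together, so $w$ meets both runs of $B_j$ and contains $v_j$. Then $w$ has exactly $s$ zeros and lies inside $B_j$. Our supposition now reads $\LCS(A_i,w)\ge|A_i|$, so $1^Ku_i1^K\sub1^Kv_j1^K$. This forces $u_i\sub v_j$, a contradiction.

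Now cut $x$ into the $A_i$, the separators and the two paddings. A longest common subsequence cuts $y$ into corresponding substrings $w$, some possibly empty. A separator or padding contributes at most $\zeros(w)$, and the contribution of $A_i$ is bounded by~\eqref{eq:block}. Summing gives $\LCS(x,y)\le\theta$. In any edit sequence from $x$ to $y$, the bits of $y$ that are not inserted or substituted form a common subsequence. Hence $\ED(x,y)\ge|y|-\LCS(x,y)\ge|y|-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Combine the pair $(u(G^a),v(H^b))$ with the false pair $(0,1)$ by (OR) with $K=K_t$:
\[
u_a=u(G^a)\,\#\,0,\qquad v_b=v(H^b)\,\#U\#\,1 .
\]
Then $u_a\sub v_b$ if and only if $P$ accepts $(a,b)$. Flipping the last bit of $u_a$ always makes it a subsequence of $U\#1$, and so of $v_b$. All $v_b$ have the same number of zeros. Lemma~\ref{lem:search} with $K=10K_t$ therefore gives the required $x,y,\theta$, with lengths at most $160MK_t=N$.

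The recursion writes the strings from left to right. Each of its leaves looks up one edge of $P$ and writes at least one bit, so the total time is $O(N)$.
\end{proof}

\section{Similarity Measures with Alignment Gadgets}\label{sec:ga}

We recall the framework of~\cite{BK15} as it is used in~\cite{AHVW16}. A \emph{similarity measure} $\delta$ assigns a nonnegative integer to each pair of sequences. The \emph{type} of a sequence consists of its length and the sum of its entries.

Consider lists $x_1,\dots,x_r$ and $y_1,\dots,y_m$ with $m\le r$. An \emph{alignment} is a set of index pairs $(i,j)\in[r]\times[m]$ that increases strictly in both coordinates. Its \emph{cost} is the sum of $\delta(x_i,y_j)$ over its pairs, plus $\max_{i',j'}\delta(x_{i'},y_{j'})$ for each $j\in[m]$ that it misses. It is \emph{structured} if it equals $\{(\Delta+j,j):j\in[m]\}$ for some $0\le\Delta\le r-m$.

\begin{definition}
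An \emph{alignment gadget of size $f(r)=cr$} turns $x_1,\dots,x_r$ of a common type $\tau_X$ and length $\ell_X$, and $y_1,\dots,y_m$ of a common type $\tau_Y$ and length $\ell_Y$, where $m\le r$, into sequences $x=\GA_X(x_1,\dots,x_r)$ and $y=\GA_Y(y_1,\dots,y_m)$ and an integer $C$ with
\[
\min_{A}\,\mathrm{cost}(A)\ \le\ \delta(x,y)-C\ \le\min_{A\text{ structured}}\mathrm{cost}(A).
\]
Each of $x,y$ depends only on its own list and on the parameters $r,m,\tau_X,\tau_Y$, which we omit from the notation. The types of $x,y$ and the offset $C$ depend only on these parameters. Both sequences have length at most $cr(\ell_X+\ell_Y)$, and the construction takes $O(r(\ell_X+\ell_Y))$ time.
\end{definition}

\begin{definition}
\emph{Coordinate values} are sequences $\bzero_X,\bone_X$ of a common type and $\bzero_Y,\bone_Y$ of a common type such that $\delta(\bzero_X,\bzero_Y)=\delta(\bzero_X,\bone_Y)=\delta(\bone_X,\bzero_Y)=\rho_0$ and $\delta(\bone_X,\bone_Y)=\rho_0+\gamma$, with $\gamma>0$.
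\end{definition}

Given a baseline $\rho$, the \emph{excess} of a pair at distance $\rho+\gamma e$ is the number $e$. If the inputs of a gadget have baseline $\rho$, we give its output the baseline $C+m\rho$. Every cost is a sum of $m$ distances, so the gadget inequality then holds for excesses with no offset. Baselines never depend on the contents of the lists.

\begin{lemma}\label{lem:minsum}
Suppose that every pair $(x_i,y_j)$ has excess $e_{ij}\ge0$, and let $e$ be the excess of the output.
\begin{enumerate}
\item[\textup{(a)}] If $m=1$, then $e=\min_ie_{i1}$.
\item[\textup{(b)}] If $m=r$, then $\max_ie_{ii}\le e\le\sum_ie_{ii}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every nonempty alignment is structured, and the empty one is no cheaper. In (b), the diagonal alignment is structured and costs $\sum_ie_{ii}\ge\max_ie_{ii}$. Any other alignment misses some $j$, and so costs at least $\max_{i,j}e_{ij}$.
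\end{proof}

\section{The General Reduction}\label{sec:general}

Let $\ell_0$ bound the lengths of the coordinate values, and put $\ell_k=(8c^2W^2)^k\ell_0$.

\begin{lemma}[Reachability gadgets]\label{lem:rg}
For each $k$ there are a baseline $\rho_k$ and sequences $X(G)$ and $Y(H)$, defined for all $k$-graphs $G$ and $H$, such that the excess $e(G,H)$ of $(X(G),Y(H))$ satisfies
\[
\min\{1,d(G\cup H)\}\ \le\ e(G,H)\ \le\ d(G\cup H).
\]
The types of $X(G)$ and $Y(H)$ depend only on $k$. Their lengths are at most $\ell_k$, and they can be built in $O(\ell_k)$ time.
\end{lemma}

\begin{proof}
For $k=0$, let $X(G)$ be $\bzero_X$ if $G$ has its one possible edge and $\bone_X$ otherwise. Define $Y(H)$ in the same way. Then $e(G,H)=d(G\cup H)$.

For $k\ge1$, let $\star$ be the $X$-sequence of the $(k-1)$-graph that has all possible edges. By induction it has excess $0$ against every $Y$-sequence of level $k-1$. Define
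\begin{align*}
x_z&=\GA_X\bigl(\underbrace{\star,\dots,\star}_{2z-2},\,X(G_z^-),X(G_z^+),\,\underbrace{\star,\dots,\star}_{2W-2z}\bigr),&X(G)&=\GA_X(x_1,\dots,x_W),\\
y&=\GA_Y\bigl(Y(H_1^-),Y(H_1^+),\dots,Y(H_W^-),Y(H_W^+)\bigr),&Y(H)&=\GA_Y(y).
\end{align*}
The induction hypothesis covers all pairs of $(k-1)$-graphs, so all excesses between the inputs of $x_z$ and those of $y$ are nonnegative. On the diagonal, only $e(G_z^-,H_z^-)$ and $e(G_z^+,H_z^+)$ can be nonzero. By Lemma~\ref{lem:minsum}(b), the excess of $(x_z,y)$ lies between $\min\{1,d_z\}$ and $d_z$, where $d_z=d(G_z^-\cup H_z^-)+d(G_z^+\cup H_z^+)$. By Lemma~\ref{lem:minsum}(a), $e(G,H)$ is the least of these excesses. By~\eqref{eq:savitch}, $\min_zd_z=d(G\cup H)$, which gives the stated bounds.

The two gadgets multiply the length bound by $4cW$ and by $2cW$, and their output types depend only on $k$. Building a sequence of level $k$ takes at most $2W+1$ recursive calls and $O(\ell_k)$ further time. Since $(2W+1)\ell_{k-1}\le\ell_k/2$, the total time is $O(\ell_k)$.
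\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G^\circ$ be the $t$-graph that has all possible edges except those leaving the source. The first layer of $P$ queries the first variable, so no $H^b$ has an edge leaving the source either. Hence $d(G^\circ\cup H^b)=1$, and $e(G^\circ,H^b)=1$ for every $b$. Put
\[
x_a=\GA_X\bigl(X(G^a),X(G^\circ)\bigr),\qquad y_b=\GA_Y\bigl(Y(H^b)\bigr).
\]
By Lemma~\ref{lem:minsum}(a), the excess of $(x_a,y_b)$ is $0$ if $P$ accepts $(a,b)$, and exactly $1$ otherwise. Number the assignments to each half from $1$ to $M$, and output
\[
x=\GA_X(x_1,\dots,x_M,x_1,\dots,x_M),\qquad y=\GA_Y(y_1,\dots,y_M).
\]
If $P$ accepts no pair, then every alignment costs $M$ in terms of excesses, so $(x,y)$ has excess $M$. If $P$ accepts $(a,b)$, then the structured alignment with $\Delta=(a-b)\bmod M$ pairs $y_b$ with a copy of $x_a$, so $(x,y)$ has excess at most $M-1$. The baseline is computed from the gadgets' offsets, and so $\delta(x,y)$ decides whether $P$ is satisfiable.

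The last two gadgets multiply the length bound by $4c$ and by $4cM$. Thus $|x|,|y|\le16c^2M\ell_t$, and the construction takes $O(c^2M\ell_t)$ time.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABV15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
\newblock Tight hardness results for LCS and other sequence similarity measures.
\newblock In \emph{FOCS}, 2015.

\bibitem{AB18}
A.~Abboud and K.~Bringmann.
\newblock Tighter connections between Formula-SAT and shaving logs.
\newblock In \emph{ICALP}, 2018. arXiv:1804.08978.

\bibitem{AHVW16}
A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams.
\newblock Simulating branching programs with edit distance and friends, or: A polylog shaved is a lower bound made.
\newblock In \emph{STOC}, 2016. arXiv:1511.06022.

\bibitem{BI15}
A.~Backurs and P.~Indyk.
\newblock Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
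\newblock In \emph{STOC}, 2015. arXiv:1412.0348.

\bibitem{BDGK24}
S.~Bhattacharya, S.~Dey, E.~Goldenberg, and M.~Kouck\'y.
\newblock Many flavors of edit distance.
\newblock arXiv:2410.09877, 2024.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
\newblock Quadratic conditional lower bounds for string problems and dynamic time warping.
\newblock In \emph{FOCS}, 2015. arXiv:1502.01063.

\bibitem{GHT20}
D.~Gibney, G.~Hoppenworth, and S.~V. Thankachan.
\newblock Simple reductions from Formula-SAT to pattern matching on labeled graphs and subtree isomorphism.
\newblock arXiv:2008.11786, 2020.

\bibitem{Loh26}
M.~Lohrey.
\newblock Compressed subsequence checking is PSPACE-complete.
\newblock arXiv:2609.14490, 2026.

\bibitem{Sav70}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape complexities.
\newblock \emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

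\bibitem{W05}
R.~Williams.
\newblock A new algorithm for optimal 2-constraint satisfaction and its implications.
\newblock \emph{Theoretical Computer Science}, 348(2--3):357--365, 2005.

\end{thebibliography}

\end{document}
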